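\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{One spare edge suffices for reconfiguring\\ $k$-arc-connected orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Take two $k$-arc-connected orientations of a graph $G$. Can one be turned into the other by reversing one arc at a time, without ever losing $k$-arc-connectivity? Ito et al.\ proved that this is always possible if $G$ is $(2k+2)$-edge-connected, and asked whether $2k+1$ suffices, as it does for $k=1$. We answer this question positively for every $k$. The condition is also necessary, so this determines exactly when the flip graph is connected. In outline, the proof resembles the method of canonical solutions that Haddadan et al.\ developed for dominating sets. It yields a sequence of $O(m^2n^3)$ reversals, where $n$ and $m$ are the numbers of vertices and edges of $G$.
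\end{abstract}

\section{Introduction}

Imagine a town in which every street is one-way, and in which every junction must remain reachable from every other when any $k-1$ streets are closed. The traffic plan is then a \emph{$k$-arc-connected} orientation of the street graph; we say \emph{$k$-connected} for short. By a theorem of Nash-Williams~\cite{NW}, a graph has such an orientation if and only if it is $2k$-edge-connected.

\subsection{Our problem}

Suppose that the town adopts a new plan. The signs are changed street by street, and the guarantee has to hold throughout the work.

Reversing one arc is called a \emph{flip}. The \emph{flip graph} $\mathcal F_k(G)$ has the $k$-connected orientations of $G$ as its vertices, two of them being adjacent if they differ by one flip. We ask for which graphs $G$ it is connected.

\subsection{Known and related results}

Frank~\cite{Frank} showed that any two $k$-connected orientations are joined by a sequence of reversals of entire directed paths and cycles, each preserving $k$-connectivity. For single flips, $\mathcal F_1(G)$ is connected whenever $G$ is $3$-edge-connected~\cite{GZ,FPS}. One proof identifies strong orientations with the regions of a hyperplane arrangement, a description specific to $k=1$.

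Ito, Iwamasa, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, Okamoto and Ozeki~\cite{Ito} treated general $k$. They proved that $\mathcal F_k(G)$ is connected, with polynomial diameter, if $G$ is $(2k+2)$-edge-connected. They left open whether $2k+1$ is enough, and as far as we know this has remained open for every $k\ge2$. Their sequences pass through $(k+1)$-connected orientations, which do not exist once $G$ has a cut of $2k+1$ edges.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $G$ be a $2k$-edge-connected graph with $n$ vertices and $m$ edges. Then $\mathcal F_k(G)$ is connected if and only if $G$ is $(2k+1)$-edge-connected. In that case its diameter is $O(m^2n^3)$, with a constant independent of $k$.
\end{theorem}

Necessity is easy. No edge of a cut of size $2k$ can be flipped, so an orientation cannot reach its reverse.

In outline, our sufficiency proof resembles the strategy of Haddadan et al.~\cite{Had}. They connect all dominating sets of a tree or an interval graph to one \emph{canonical} set. The graph is divided into cells, which are treated in order. Each cell borrows a single spare token and returns it, so the slack needed never accumulates.

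The resemblance appears twice. In Section~\ref{sec:arc}, one spare unit of out-degree is handed along a row of cells, and this makes any prescribed arc flippable. In Section~\ref{sec:scheme}, we dismantle $G$ in a fixed order and make an arbitrary orientation agree with a canonical one, piece by piece.

Two ingredients are borrowed. Reversing a path that starts at a suitable source and enters no tight set is the basic device of~\cite{Ito}. The dismantling is the one behind Mader's construction of the $(2k+1)$-edge-connected graphs~\cite{Mader}; see also~\cite{FK}.

A star on a lemma indicates that it is proved in the appendix.

\section{Preliminaries}

\subsubsection{Graphs and orientations.}
Parallel edges and loops are allowed, and every edge, even a loop, has two directions. For $S\subseteq V$, let $\rho(S)$ and $\delta(S)$ count the arcs entering and leaving $S$, and put $d(S)=\rho(S)+\delta(S)$. For disjoint $S$ and $T$, let $d(S,T)$ count the edges between them. The graph is $c$-edge-connected if $d(S)\ge c$ for all $\emptyset\ne S\subsetneq V$. The orientation is $k$-connected if $\delta(S)\ge k$ for all such $S$. Counting arcs gives
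\begin{align}
\delta(S)+\delta(T)&=\delta(S\cap T)+\delta(S\cup T)+d(S\setminus T,\,T\setminus S),\label{eq:1}\\
\rho(S)+\delta(T)&=\rho(S\setminus T)+\delta(T\setminus S)+d(S\cap T,\,V\setminus(S\cup T)).\label{eq:2}
\end{align}
Every statement has a \emph{mirror image}, obtained by reversing all arcs. In particular, (\ref{eq:1}) holds for $\rho$. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

\subsubsection{Rooted graphs.}
A \emph{rooted graph} has a distinguished vertex $z$, and we write $X=V\setminus\{z\}$. From now on, a \emph{cut} is a nonempty \emph{proper} subset of $X$. The graph is \emph{ample} if $d(S)\ge2k+1$ for every cut $S$. An orientation is \emph{good} if $\rho(S),\delta(S)\ge k$ for every cut $S$. Thus nothing is required of $\rho(X)=\delta(z)$ or $\delta(X)=\rho(z)$.

A nonempty set $S\subseteq X$ is \emph{in-tight} if $\rho(S)=k$ and \emph{out-tight} if $\delta(S)=k$. It is \emph{tight} if it is one of the two. The \emph{excess} $\delta(S)-\rho(S)$ is additive over disjoint sets. In an ample graph it is positive on in-tight cuts and negative on out-tight cuts. Every cut $S$ satisfies
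\begin{equation}\label{eq:3}
\begin{aligned}
\rho(X\setminus S)&=\delta(S)+\delta(z)-d(z,S),\\
\delta(X\setminus S)&=\rho(S)+\rho(z)-d(z,S).
\end{aligned}
\end{equation}
Hence, in a good orientation,
\begin{equation}\label{eq:4}
d(z,S)\le\delta(z)\text{ if $S$ is out-tight},\qquad d(z,S)\le\rho(z)\text{ if $S$ is in-tight}.
\end{equation}

An arc of a good orientation is \emph{deletable} if the orientation stays good without it. Equivalently, it stays good when the arc is flipped. An arc from $u$ to $z$ is deletable exactly when $u$ lies in no out-tight cut. A flip is \emph{internal} if both ends of the edge lie in $X$ and the result is good.

\subsubsection{Splitting off.}
To \emph{split off} two edges $az$ and $zb$ is to replace them by one edge $ab$. An orientation of the new graph \emph{lifts} to the old one, with $a\to b$ becoming $a\to z\to b$. Lifting decreases no value of $\rho$ or $\delta$. The sufficiency proof relies on one external result.

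\begin{theorem}[Mader~\cite{Mader}]\label{thm:mader}
Let $z$ be a vertex of even degree, without loops, in a $2$-edge-connected graph. The edges at $z$ can be partitioned into pairs so that splitting off all the pairs preserves the maximum number of edge-disjoint paths between any two vertices other than $z$.
\end{theorem}

\section{Making an arc deletable}\label{sec:arc}

This section proves the following theorem. Cases (a) and (b) carry the induction. Case (c) will be needed when the root is being dismantled.

\begin{theorem}\label{thm:arc}
Consider a good orientation of an ample rooted graph, and an arc $e$ from $u\in X$ to $z$. Let $U$ be a maximal out-tight cut containing $u$, or $U=\emptyset$ if there is none. Assume one of the following:
\begin{itemize}
\item[(a)] $\rho(X)=k<\delta(X)$;
\item[(b)] $\rho(X)\ge k$, $\delta(X)=k+1$, and some vertex of $X$ is in no out-tight cut;
\item[(c)] $\rho(X)\le k$ and $0\le\delta(X)-\rho(X)\le2$.
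\end{itemize}
Then at most $|X|^2$ internal flips make $e$ deletable, and at all times
\begin{itemize}
\item[(M)] every out-tight cut containing $u$ is a subset of $U$.
\end{itemize}
\end{theorem}

We argue by induction on $|X|$, proving the mirror image at the same time.

\subsection{Blocks and routes}

The cells, which we call \emph{blocks}, are $U$ (if nonempty) and the maximal out-tight cuts disjoint from $U\cup\{u\}$. They are fixed by the initial orientation, and they are pairwise disjoint by~(\ref{eq:1}). A vertex of $X$ in no block is \emph{free}.

A set \emph{splits} a block if it meets the block without containing it. It is \emph{closed} if it splits no block. The closure $\overline S$ is the union of $S$ and the blocks it meets. Initially:
\begin{itemize}
\item[(F1)] Every closed out-tight cut is a block. So $\delta(S)\ge k+1$ for every closed cut $S$ containing a free vertex.
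\item[(F2)] Every closed in-tight cut contains a free vertex, and so does $X$.
\end{itemize}
Fact (F1) follows from maximality. Fact (F2) holds because a union of blocks has negative excess; for $X$ in case (b), it is assumed.

A \emph{route} consists of a free vertex $g$, distinct blocks $B_1,\dots,B_r=U$, and arcs $f_0,\dots,f_r=e$, where $f_i$ goes from $B_i$ to $B_{i+1}$. Here $B_0=\{g\}$ and $B_{r+1}=\{z\}$. If $U=\emptyset$, we take $r=0$ and $g=u$.

\begin{lemma}[*]\label{lem:route}
There is a route with the following properties.
\begin{itemize}
\item[(R1)] Every closed in-tight cut containing one of $B_1,\dots,B_r$ contains $g$.
\item[(R2)] Every closed cut $S\ni g,u$ with $\delta(S)=k+1$ contains $B_1,\dots,B_r$.
\item[(R3)] In case (c), $d(z,B_i)<\rho(z)$ for $1\le i<r$.
\end{itemize}
\end{lemma}

\subsection{The sweep}

Fix such a route. For $1\le i\le r$, the \emph{ports} of $B_i$ are the head $x_i$ of $f_{i-1}$ and the tail $u_i$ of $f_i$. Contracting $V\setminus B_i$ into a root gives a smaller ample graph with a good orientation. We apply the induction hypothesis to it twice.
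\begin{enumerate}
\item Since $\delta(B_i)=k<\rho(B_i)$, the mirror image of (a) gives a sequence $\alpha_i$ that makes $f_{i-1}$ deletable in this graph.
\item Flip $f_{i-1}$. Now $\delta(B_i)=k+1$, $\rho(B_i)\ge k$, and $x_i$ is in no out-tight subset of $B_i$. So (b) gives a sequence $\beta_i$ that makes $f_i$ deletable in this graph.
\end{enumerate}
The \emph{sweep} is the following sequence of flips in the original graph:
\[
\alpha_1,\dots,\alpha_r,\ f_0,\beta_1,\ f_1,\beta_2,\ \dots,\ f_{r-1},\beta_r .
\]
It is empty if $r=0$.

Call $B_i$ \emph{open} when $f_{i-1}$ has been flipped and $f_i$ has not. At all times, every nonempty subset of a block has $\rho,\delta\ge k$, and every block that is not open is out-tight. The open block has $\delta=k+1$. By (M) for $\beta_i$, none of its out-tight subsets contains both ports.

\begin{lemma}\label{lem:sweep}
Every orientation in the sweep is good and satisfies (M).
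\end{lemma}

\begin{proof}
Assume $r\ge1$. For a closed set $S\subseteq V$ and $0\le j\le r+1$, the out-degree of $S$ after flipping $f_0,\dots,f_{j-1}$ is
\[
\delta_j(S)=\delta_0(S)-[g\in S]+[B_j\subseteq S].
\]
If $S$ is a cut, then $\delta_j(S)\ge k$ by (F1). If $V\setminus S$ is a cut, then $\delta_j(S)\ge k$ by (R1). If $S\ne U$ is a cut containing $u$ and $j\le r$, then $\delta_j(S)\ge k+1$ by (F1) and (R2).

We claim that at any time, every $S\subseteq V$ satisfies
\begin{equation}\label{eq:glue}
\delta(S)\ge\delta_j(\overline S)\quad\text{for some $j$, where $j\le r$ if $u\in S$.}
\end{equation}
By (\ref{eq:1}), adding to $S$ an out-tight block that it meets does not increase $\delta(S)$. The claim is clear for closed sets, so we may assume that $S$ splits exactly the open block $B=B_i$. Then
\[
\delta(S)=\delta_i(\overline S)+\delta(S\cap B)-(k+1)+d(S\setminus B,B\setminus S).
\]
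This is at least $\delta_i(\overline S)$, unless $S\cap B$ is out-tight and the last term is zero. In that event $\delta(S)=\delta_i(\overline S)-1$, and $S$ misses a port. The other end of the route arc at this port is then also outside $S$. So $B_j$ is disjoint from $\overline S$ for $j=i-1$ or $j=i+1$, and $\delta_j(\overline S)=\delta(S)$. The value $j=r+1$ arises only if the missing port is $u$. This proves (\ref{eq:glue}).

Now let $S$ be a cut or the complement of a cut in $V$. The bounds above give all that is required of $S$, unless $\overline S$ is $V$ or $X$. In cases (a) and (b) they also cover $\overline S=X$, since $\delta_j(X)\ge k+1$ for $j\le r$ and $\delta_{r+1}(X)\ge k$.

In the remaining situations, add to $S$ all the blocks it splits except one, say $B$. Take $B$ to be the open block if that block is split. This does not increase $\delta$, and it yields $V\setminus M$ or $X\setminus M$ with $\emptyset\ne M\subsetneq B$. In the first case, $\delta(V\setminus M)=\rho(M)\ge k$. In the second we are in case (c), so $d(z,M)\le d(z,B)\le\delta(z)\le\rho(z)$ by (\ref{eq:4}). Hence
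\[
\delta(X\setminus M)=\rho(M)+\rho(z)-d(z,M)\ge k .
\]
Suppose that equality holds and $u\in S$. Then $d(z,M)=d(z,B)=\rho(z)$. As $u\notin M$ is adjacent to $z$, we have $B\ne U$. So $B$ is off the route by (R3), and no arc at $M$ has changed. Thus $X\setminus M$ was out-tight initially, contrary to the maximality of $U$.
\qed
\end{proof}

After $\beta_r$, no out-tight subset of $U$ contains $u$. By (M), the arc $e$ is then deletable. The next lemma completes the proof of Theorem~\ref{thm:arc}. It needs an amortized count, because each block is treated by two recursive calls.

\begin{lemma}[*]\label{lem:length}
The sweep has at most $|X|^2$ flips.
\end{lemma}

\begin{corollary}\label{cor:any}
Let $e$ be an arc of a $k$-connected orientation of a $(2k+1)$-edge-connected graph $G$. At most $n^2$ flips in $\mathcal F_k(G)$ lead to an orientation that is still $k$-connected without $e$.
\end{corollary}

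\begin{proof}
We may assume that $e$ goes from $u$ to $w\ne u$. Add a new root $z$, redirect $e$ to end at $z$, and join $z$ and $w$ by $k$ arcs in each direction. Cuts avoiding $w$ keep their degrees. So the new graph is ample, and goodness is equivalent to $k$-connectivity in $G$. Apply case (a).
\qed
\end{proof}

\section{General scheme for connecting orientations}\label{sec:scheme}

We describe the scheme in Section~\ref{sec:general}, and carry it out in Sections~\ref{sec:pair} and~\ref{sec:red}.

\subsection{General scheme}\label{sec:general}

Let $G$ be $(2k+1)$-edge-connected. Let $G'$ arise from $G$ by deleting an edge $e$ and then splitting off completely, and removing, at most two vertices. The edges of $G'$ correspond to edge-disjoint trails of $G$. Once a direction is fixed for $e$, every orientation of $G'$ lifts to $G$.

A \emph{round} is a walk in the flip graph that flips no edge twice. We call $G'$ a \emph{reduction} of $G$ if it is $(2k+1)$-edge-connected and the following hold.
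\begin{itemize}
\item[(L)] Lifts of $k$-connected orientations are $k$-connected. Every flip in $\mathcal F_k(G')$ lifts to a round in $\mathcal F_k(G)$.
\item[(N)] Every $k$-connected orientation of $G$ reaches such a lift in $O(tn^3)$ rounds, where $t=|E(G)|-|E(G')|$.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Every $(2k+1)$-edge-connected graph with an edge has a reduction.
\end{lemma}

Theorem~\ref{thm:main} follows from this lemma. Fix a chain of reductions from $G$ down to a single vertex without edges. Lifting the empty orientation along the chain gives the \emph{canonical orientation} of $G$.

Any $k$-connected orientation reaches the canonical one: apply (N) to each graph of the chain in turn, and lift the flips by (L). Rounds lift to rounds, because the trails are edge-disjoint. There are $O(mn^3)$ rounds in total, each with at most $m$ flips. Since flips can be undone, any two orientations are at distance $O(m^2n^3)$.

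It remains to prove Lemma~\ref{lem:reduction}.

\subsection{Splitting off one pair}\label{sec:pair}

We first show that a prescribed pair of arcs at the root can be prepared for splitting off.

\begin{lemma}\label{lem:pair}
Consider a good orientation of an ample rooted graph with $d(z)\le2k+1$ and $|\rho(z)-\delta(z)|\le1$. Let $a\to z$ and $z\to b$ be arcs whose splitting off leaves the graph ample. Then, after $O(n^3)$ internal flips, splitting them off leaves the orientation good.
\end{lemma}

The proof repeats the following step.

\begin{lemma}\label{lem:enter}
In a good orientation of an ample rooted graph, let $Y$ be a maximal out-tight cut that sends an arc to $z$ and has $d(z,Y)\le\rho(z)$. Form $H$ by contracting $Y$ and possibly deleting one arc from $z$ to $Y$. Suppose that $H$ is ample and good, and satisfies (c). Then, after $O(n^2)$ internal flips:
\begin{itemize}
\item[(i)] $\delta(Y)=k+1$, and $H$ is still good;
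\item[(ii)] every out-tight cut $S$ with $S\cap Y\ne\emptyset$ and $S\cup Y\ne X$ satisfies $S\subsetneq Y$.
\end{itemize}
\end{lemma}

\begin{proof}
While $Y$ is out-tight, an orientation is good as soon as $\rho,\delta\ge k$ holds on the nonempty subsets of $Y$ and on the cuts that do not split $Y$. Indeed, let $S\not\subseteq Y$ be a cut that splits $Y$. Then $\rho(S)\ge\rho(S\setminus Y)$ by (\ref{eq:2}), and $\delta(S)\ge\delta(S\cup Y)$ by (\ref{eq:1}). If $S\cup Y=X$, we use (\ref{eq:3}) instead: $\delta(S)\ge\rho(X\setminus S)+\rho(z)-d(z,Y)\ge k$.

Apply Theorem~\ref{thm:arc} to $H$ and an arc from $Y$ to $z$. Stop at the first flip of an arc $f$ incident with $Y$. Such a flip occurs, and $f$ enters $Y$, because $Y$ is out-tight. By the previous paragraph, the earlier flips are valid in the uncontracted graph.

Just before flipping $f$, apply the mirror image of (a) to $f$, with $V\setminus Y$ as the root. Then $f$ is deletable, by the first paragraph applied to the orientation without $f$. Flip it. This gives (i).

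Let $S$ be as in (ii), and suppose that $S\not\subseteq Y$. By (M), we have $\delta(S\cup Y)\ge k+1$ both before and after the last flip. So (\ref{eq:1}) forces
\[
\delta(S\cup Y)=k+1,\qquad\delta(S\cap Y)=k,\qquad d(S\setminus Y,Y\setminus S)=0 .
\]
The end of $f$ in $Y$ now lies in no out-tight subset of $Y$, so it is outside $S$. Therefore the other end of $f$ is outside $S$ too. But then $\delta(S\cup Y)=k$ held before the last flip, a contradiction.
\qed
\end{proof}

\noindent\emph{Proof of Lemma~\ref{lem:pair}.}
Splitting off lowers $\rho$ and $\delta$ by one on the cuts containing both $a$ and $b$, and changes no other cut. By assumption these cuts have $d\ge2k+3$. Call such a cut an \emph{obstacle} if it is tight. We remove all obstacles in two phases.

\smallskip
\emph{Phase 1} removes the obstacles $Y$ with $d(z,Y)>\min\{\rho(z),\delta(z)\}$. By (\ref{eq:4}) there are none if $d(z)$ is even. Otherwise, by symmetry, let $\delta(z)=j$ and $\rho(z)=j+1$. Call a cut $B$ \emph{bad} if it is out-tight, avoids $a$ and $b$, and has $d(z,B)=j$. By (\ref{eq:3}) and (\ref{eq:4}), the obstacles in question are the complements in $X$ of the bad cuts.

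A bad cut receives $j$ of the $2j-1$ edges at $z$ outside our pair. So any two bad cuts intersect, even if they belong to different orientations. Only $j-1$ of these edges leave $z$, so a bad cut sends an arc to $z$. By (\ref{eq:4}), an out-tight cut containing a bad cut is bad.

Apply Lemma~\ref{lem:enter} to a maximal bad cut $B$, deleting no arc. By (ii), every bad cut is afterwards a proper subset of $B$. So at most $n$ applications remove them all.

\smallskip
\emph{Phase 2.} Let $Y$ be a maximal obstacle, which by symmetry is out-tight. Apply Lemma~\ref{lem:enter} to $Y$, deleting the arc $z\to b$. No cut containing $Y$ is in-tight, so $H$ is good. It is also ample and satisfies (c).

Let $S$ be an obstacle after this step. We show that $S\subsetneq Y$.

Suppose that $S$ is out-tight. Then $d(z,S)+d(z,Y)\le\delta(z)+\rho(z)=d(z)$. The two edges of our pair are counted twice on the left, so $S\cup Y\ne X$. Now (ii) applies.

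Suppose that $S$ is in-tight. Then $Y\not\subseteq S$, because $H$ is good. If also $S\not\subseteq Y$, then (\ref{eq:2}) gives $2k+1\ge k+k+2$, which is false.

So the obstacles shrink, the outcome of Phase 1 persists, and at most $n$ applications suffice.
\qed

\subsection{Constructing a reduction}\label{sec:red}

Call an orientation of a rooted graph \emph{legal} if it is good and the \emph{imbalance} $\rho(z)-\delta(z)$ lies in $\{-2,-1,0,1\}$. We need two observations.
\begin{itemize}
\item[(O1)] Suppose that the graph is ample, $d(z)\in\{2k,2k+1\}$, and $z$ has no loops. Then the edges at $z$ can be given any directions with legal imbalance, by $O(kn^2)$ flips through legal orientations.
\item[(O2)] After a pair at $z$ has been split off, every flip between legal orientations lifts to at most two flips through legal orientations.
\end{itemize}

For (O1), suppose that the target has not been reached. If the imbalance is nonnegative, some arc entering $z$ is wrongly directed, and Theorem~\ref{thm:arc}(c) lets us flip it. If the imbalance is negative, the mirror image applies to a wrongly directed arc leaving $z$.

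For (O2), only a flip of the new edge needs attention. That edge is deletable, so the lift is good even without its two halves. We flip the half entering $z$ first if the imbalance is nonnegative, and the other half first otherwise.

\medskip
\noindent\emph{Proof of Lemma~\ref{lem:reduction}.}
Deleting a loop is a reduction, so assume that $G$ has no loops.

\smallskip
\emph{Choosing $e$.} Call $S\subseteq V$ \emph{narrow} if $d(S)=2k+1$ and $2\le|S|\le n-2$. Two narrow sets $S$ and $T$ cannot cross, that is, have all four corners nonempty. Otherwise submodularity would give $d(S\cap T)=d(S\setminus T)=2k+1$, which makes $d(S)$ even.

If there is no narrow set, let $e$ be any edge. Otherwise take a minimal narrow set $N$. It spans an edge $e$, because $d(N)<2(2k+1)$. By minimality and the absence of crossings, no narrow set separates the ends of $e$.

Write $e=zz'$. Up to complementation, only $\{z\}$ and $\{z'\}$ can have degree $2k$ in $G-e$. If neither does, then $G-e$ is a reduction by Corollary~\ref{cor:any}. So assume $d_G(z)=2k+1$, and fix the direction $z\to z'$ for $e$.

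Apply Theorem~\ref{thm:mader} to $z$ in $G-e$, and let $G_1$ be the resulting graph on $V\setminus\{z\}$. There are two cases.
\begin{itemize}
\item[(I)] $G_1$ is $(2k+1)$-edge-connected.
\item[(II)] $G_1$ is not. Then $n\ge3$, the graph $G_1$ is $2k$-edge-connected, $z'$ has degree $2k$ and no loops in $G_1$, and $G_1$ is ample with root $z'$.
\end{itemize}

\emph{Removing $z$.} Root $G$ at $z$. Its legal orientations are exactly its $k$-connected ones.

Order the $k$ pairs at $z$. In case (II), let the last pair be one with no end at $z'$. Such a pair exists, as otherwise $d_G(\{z,z'\})=2k$. Keeping $e$, split off the first $k-1$ pairs one at a time. Each graph obtained is ample. This follows by comparison with $G_1$, except for the cuts $\{z'\}$ and $V\setminus\{z,z'\}$ in case (II). The first has degree $2k+1$ because of $e$, and the second has degree at least $2k+2$ because of the last pair.

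Now take any $k$-connected orientation of $G$. By (O1), we direct $e$ away from $z$ and turn each pair into a directed trail through $z$. We then split off the first $k-1$ pairs using Lemma~\ref{lem:pair}, lifting all flips to $G$ by (O2).

At this point $z$ has the arcs $a\to z$, $z\to b$ and $e$. Make $e$ deletable by the mirror image of Theorem~\ref{thm:arc}(c). Delete $e$ and split off the last pair. The resulting orientation of $G_1$ is $k$-connected: for every cut $S$, one of $S$ and $X\setminus S$ misses $a$ or $b$, and its degrees are unaffected by the split.

In case (I), this proves (N) for $G_1$, and (L) follows from (O2).

\smallskip
\emph{Removing $z'$ in case (II).} Root $G_1$ at $z'$. We first show that its legal orientations, and the flips between them, lift to $\mathcal F_k(G)$.

To reverse a trail $a\to z\to b$, we flip $z\to b$ first. Then both $z$ and $z'$ have imbalance $\pm1$ in $G$ at all times, so their in- and out-degrees are at least $k$. The set $\{z,z'\}$ has excess between $-2$ and $2$. Its degree is even, hence at least $2k+2$, so it also has $\rho,\delta\ge k$. Every other bipartition of $V$ has a side whose restriction to $G_1$ is a cut. The required bounds for it hold already in $G_1$ without the edge being flipped.

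Apply Theorem~\ref{thm:mader} to $z'$ in $G_1$. The resulting graph $G_2$ is $(2k+1)$-edge-connected, so every partial splitting is ample. By (O1), we turn each pair into a directed trail through $z'$. Then we split off the $k$ pairs using Lemma~\ref{lem:pair}, reaching a $k$-connected orientation of $G_2$. All these flips lift to $\mathcal F_k(G)$ by (O2) and the previous paragraph, and so do the flips of $\mathcal F_k(G_2)$.

In both cases we used $O(kn^3)$ flips in split graphs. Each of them lifts to a round, and $t\ge k$. Hence $G_1$ in case (I), and $G_2$ in case (II), is a reduction of $G$.
\qed

\section{Concluding remarks}

Edge-connectivity $2k$ is the threshold for a $k$-connected orientation to exist. We have shown that $2k+1$ is the threshold for all of them to be reachable from one another. The proof also gives a polynomial-time algorithm for finding a flip sequence, since every set and every pair that it selects can be found by minimum cut computations.

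Two questions remain. First, we have not tried to optimize the bound $O(m^2n^3)$, and the true order of the diameter is open. Second, if $G$ is only $2k$-edge-connected, how hard is it to decide whether two given orientations lie in the same component of $\mathcal F_k(G)$?

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:route}}

Assume $U\ne\emptyset$. Treat each block and each free vertex as a single node; all sets and paths below are formed from nodes.

Let $\mathcal T$ consist of $X$ and of the closed cuts $T$ that contain $u$ and a free vertex and satisfy $\rho(T)=k$ or $\delta(T)=k+1$. In case (c), admit such a cut only if $d(z,T)\le\delta(z)+1$. By (\ref{eq:3}) and (\ref{eq:4}), this excludes only in-tight cuts whose complement in $X$ is a block. Choose $T\in\mathcal T$ minimizing first $d(z,T)$ and then $|T|$. No proper subset of $T$ lies in $\mathcal T$.

\smallskip
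\emph{Some free vertex reaches $U$ inside $T$.} If $\rho(T)\le k$, the nodes that reach $U$ inside $T$ form a set of in-degree at most $k$. It contains a free vertex by (F2). Otherwise $\delta(T)=k+1$. Consider the nodes reachable inside $T$ from a free vertex of $T$. If they missed $U$, their out-degree would be at most $k$, because $e$ leaves $T$ from $U$. This contradicts (F1).

\smallskip
\emph{The route.} Let $\mathcal A$ be the family of closed in-tight subsets of $T$ avoiding $u$. By (\ref{eq:1}), a nonempty intersection of two members is a member. Call an arc inside $T$ \emph{safe} if it enters no member of $\mathcal A$. Let $R$ be the set of nodes that reach $U$ by safe arcs.

Suppose that $R$ has no free vertex, and take a minimal $A\in\mathcal A\cup\{T\}$ meeting $R$. By the argument just given, $A$ contains a path from a free vertex to $R$. An arc of this path that enters $R$ is not safe, so it enters some $A'\in\mathcal A$. Then $A\cap A'$ contradicts the choice of $A$.

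Hence there is a safe path from a free vertex $g$ to $U$. A shortest such path, followed by $e$, is our route.

\smallskip
\emph{(R1).} Suppose that a closed in-tight cut $A$ contains some $B_i$ and avoids $g$.

First let $A\subseteq T$. If $u\notin A$, the route enters $A\in\mathcal A$. If $u\in A$, then $A\in\mathcal T$ and $A\subsetneq T$. Both are impossible. So $A\not\subseteq T$, and $T$ is a cut.

Let $\delta(T)=k+1$. Since $\delta(T\setminus A)\ge k+1$ by (F1), equation (\ref{eq:2}) forces $\delta(T\setminus A)=k+1$ and $d(z,A\cap T)=0$. Thus $u\notin A$ and $T\setminus A\in\mathcal T$, a contradiction.

Let $\rho(T)=k$. If $\rho(A\cup T)\ge k$, then $A\cap T$ is in-tight by (\ref{eq:1}), which we have already excluded. Otherwise $A\cup T=X$ and we are in case (c). Then
\[
d(z,A)\ge d(z)-d(z,T)+[u\in A]\ge\rho(z)-1+[u\in A].
\]
By (\ref{eq:3}), $\delta(X\setminus A)\le k+1-[u\in A]$. As $g\in X\setminus A$, we get $u\notin A$ and $\delta(X\setminus A)=k+1$. So $X\setminus A$ is a proper subset of $T$ in $\mathcal T$, a contradiction.

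\smallskip
\emph{(R2).} Suppose that $S$ is as in (R2) but misses some $B_i$. Then $S\in\mathcal T$, so neither of $S$ and $T$ contains the other, and $T$ is a cut.

If $\rho(T)=k$, apply (\ref{eq:2}) to $T$ and $S$. The last term counts $e$, so $T\setminus S$ is in-tight. This contradicts (R1).

Let $\delta(T)=k+1$. If $\delta(S\cup T)\ge k+1$, then $S\cap T\in\mathcal T$ by (\ref{eq:1}) and (F1), a contradiction. Otherwise $S\cup T=X$ and we are in case (c). By the choice of $T$,
\[
2d(z,S)\ge d(z,S)+d(z,T)\ge d(z)+1>2\delta(z).
\]
So $X\setminus S$ is in-tight by (\ref{eq:3}), again contradicting (R1).

\smallskip
\emph{(R3).} Let $B\ne U$ be a block with $d(z,B)\ge\rho(z)$. By (\ref{eq:4}), we have $d(z,B)=\delta(z)=\rho(z)$. Then $X\setminus B$ is in-tight and has $\delta(z)$ edges to $z$, so it lies in $\mathcal T$. Hence $d(z,T)\le d(z,B)$. Since $T$ contains $u$, it cannot contain $B$.
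\qed

\subsection*{Proof of Lemma~\ref{lem:length}}

Let $M$ be a cut, or let $M=X$ in cases (a) and (b). Label each $v\in M$ with $1+p$, where $p\ge0$ is the greatest length of a chain
\[
M\supseteq S_1\supseteq\dots\supseteq S_p\ni v
\]
whose sets are alternately out-tight and in-tight, with $S_1$ out-tight. Let $\psi^+(M)$ be the sum of the labels. Define $\psi^-(M)$ in the same way with $S_1$ in-tight.

The sets $S_i$ strictly decrease, and labels do not grow when $M$ shrinks. If the maximal out-tight subsets $N$ of $M$ are disjoint, then
\begin{equation}\label{eq:psi}
\psi^+(M)=|M|+\sum_N\psi^-(N).
\end{equation}

Consider cases (a) and (b). Here $\delta(X)>k$, so by (\ref{eq:1}) every out-tight cut initially lies in a block. Let $D$ be the initial orientation, and $D'$ the orientation after the sweep and the flip of $e$. In $D'$, all blocks are out-tight and all nonempty subsets of $X$ have $\rho,\delta\ge k$. For closed $S\subseteq X$,
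\begin{equation}\label{eq:end}
\rho_{D'}(S)=\rho_D(S)+[g\in S],\qquad\delta_{D'}(S)=\delta_D(S)-[g\in S].
\end{equation}
Call a cut $M$ \emph{remote} if one of the following holds in $D'$:
\begin{itemize}
\item[(i)] $M$ is in-tight;
\item[(ii)] $X\setminus M$ is out-tight, and contains $u$ and a vertex that was free in $D$.
\end{itemize}
Let $\ell$ be the number of flips, including that of $e$. We prove by induction that every family $\mathcal M$ of disjoint remote cuts satisfies
\begin{equation}\label{eq:pot}
\ell+\sum_{M\in\mathcal M}\psi^+_{D'}(M)\le\psi^+_D(X).
\end{equation}

\noindent\emph{Claim.} A remote cut $M$ avoids $g$. For $1\le i\le r$, the set $M\cap B_i$ is empty or is remote for the call that produced $\beta_i$.

\smallskip
Suppose that (i) holds. By (\ref{eq:2}), removing a split block from an in-tight set leaves an in-tight set, unless nothing remains. So if $M$ contained $g$ or a whole block $B_i$, then so would a closed in-tight set. This contradicts (\ref{eq:end}) or (R1).

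Now let $M$ meet $B_i$. Remove all the other split blocks, obtaining an in-tight set $M^*$. It avoids $g$, $z$ and the other blocks of the route. If $M^*\subseteq B_i$, then $M\cap B_i$ satisfies (i). Otherwise (\ref{eq:2}) shows that $B_i\setminus M$ is out-tight and that no edge joins $M\cap B_i$ to $V\setminus(M^*\cup B_i)$. So both ports lie in $B_i\setminus M$. As $x_i$ is free when $\beta_i$ starts, $M\cap B_i$ satisfies (ii).

Suppose that (ii) holds, and put $S=X\setminus M$. By (\ref{eq:1}), the closure $\overline S$ is out-tight in $D'$. It contains a free vertex, so $\delta_D(\overline S)\ge k+1$. By (\ref{eq:end}), we get $g\in S$ and $\delta_D(\overline S)=k+1$. By (R2), $\overline S$ contains every block of the route.

Apply (\ref{eq:1}) to the out-tight sets $B_i$ and $S\cup(\overline S\setminus B_i)$. It shows that $S\cap B_i$ is out-tight and that no edge joins $\overline S\setminus B_i$ to $B_i\setminus S$. Together with $u\in S$, this puts both ports in $S$. So $M\cap B_i$ is empty or satisfies (ii). The claim is proved.

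\smallskip
Fix $B=B_i$. Let $\ell_1$ count the flips of $\alpha_i$ and $f_{i-1}$, and let $\ell_2$ count those of $\beta_i$ and $f_i$. Let $D_1$ be the orientation just after $f_{i-1}$ is flipped. In $D_1$, the maximal out-tight subsets of $B$ are disjoint, and they are remote for the mirrored call that produced $\alpha_i$. The induction hypothesis, (\ref{eq:psi}) and the claim give
\begin{align*}
\ell_1+\psi^+_{D_1}(B)&\le|B|+\psi^-_D(B)=\psi^+_D(B),\\
\ell_2+\sum_{M\in\mathcal M}\psi^+_{D'}(M\cap B)&\le\psi^+_{D_1}(B).
\end{align*}
With $\ell_B=\ell_1+\ell_2$, it follows that
\begin{equation}\label{eq:block}
\ell_B+\sum_{M\in\mathcal M}\psi^+_{D'}(M\cap B)\le\psi^+_D(B).
\end{equation}
A block off the route is unchanged, so it satisfies (\ref{eq:block}) with $\ell_B=0$.

Let $S$ be an out-tight subset, in $D'$, of a remote cut. Its closure is out-tight and avoids $g$. By (\ref{eq:end}) and (F1), that closure is a block. Writing $F$ for the set of free vertices, we therefore have
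\[
\psi^+_{D'}(M)=|M\cap F|+\sum_B\psi^+_{D'}(M\cap B),\qquad
\psi^+_D(X)=|F|+\sum_B\psi^+_D(B).
\]
Moreover $\ell\le1+\sum_B\ell_B$, and the free vertex $g$ lies in no member of $\mathcal M$. Summing (\ref{eq:block}) over all blocks now proves (\ref{eq:pot}).

In cases (a) and (b), we conclude that $\ell\le\psi^+_D(X)\le|X|^2$. In case (c), all recursive calls are of types (a) and (b), so (\ref{eq:block}) holds with $\mathcal M=\emptyset$. The sweep then has at most $\sum_B|B|(|B|+1)\le|X|^2$ flips.
\qed

\end{document}
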